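# The Itô integral has no linear Borel pathwise construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear pathwise theory of integration attaches to each path a vector space of integrands and a linear functional on that space. We prove that no Borel theory of this kind contains the Itô integral: each one fails, with probability one, for some bounded, adapted and uniformly continuous functional of Brownian motion. The spaces may depend on the path, and no continuity of the integral is assumed. The obstruction extends to every continuous semimartingale, on the event that it has infinite variation. In particular, no linear approximation scheme converges almost surely to the Itô integral for all continuous adapted integrands.

We also show what can be achieved. Any prescribed generalized variation of the integrands restores a Banach space theory for typical price paths, and this proves the equality of the model free and rough path integrals conjectured by Perkowski and Prömel. A theory whose spaces are algebras can contain all adapted $\alpha$-Hölder integrands of Brownian motion if and only if $\alpha>1/4$.

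## 1. Introduction

This paper asks whether the Itô integral can be computed path by path as a linear function of the integrand. The question is basic in model free finance. Without a reference measure, the gain from trading should be a function of the realized prices and positions, and merging two portfolios should add their gains.

Perkowski and Prömel [19] constructed two integrals for Vovk's typical price paths [24]. Their model free Itô integral accepts every adapted càdlàg integrand, but it is defined only up to a null set that depends on the integrand. Their rough path integral is, for each typical path, a bounded linear operator on a Banach space, but it accepts only controlled integrands. One would like to have both advantages, and they doubted that the first integral admits a Banach space structure.

The classical obstructions do not decide this. The Banach–Steinhaus argument against naive stochastic integration [20, Section I.8] uses anticipating integrands. Lyons' non-existence theorem [15] concerns a continuous bilinear integral on one fixed Banach space. Rough path theory [16, 10] escapes both by letting the space of integrands depend on the path. So there could be a larger path-dependent space which contains each adapted integrand almost surely.

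Our main result, Theorem 3.4, is that there is none. Its only hypotheses are linearity in the integrand and Borel (or analytic) dependence on the data. It has the following consequences.

- No linear scheme converges almost surely to the Itô integral for all continuous adapted integrands. This covers Riemann sums along any partitions chosen from the price path, mollifications, series expansions, and summation methods applied to these.
- The model free Itô integral cannot be realized on a measurable family of Banach spaces attached to the individual paths.
- Of the two standard pathwise constructions, that of Bichteler and Karandikar [4, 11] is Borel but uses a nonlinear procedure, and that of Nutz [17] is linear but uses a medial limit. No construction is both Borel and linear.

Two further results locate the boundary. If the integrands have finite $\Phi$-variation, for any function $\Phi$ fixed in advance, then one family of Banach spaces carries both integrals of [19] (Theorem 4.1). This proves the conjecture in [19, Remark 4.20]. If the spaces must also be closed under products, as controlled paths are, then the exact condition is a Hölder exponent above $1/4$ (Theorem 4.3).

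*Plan of the paper.* Section 2 defines linear pathwise integrals and recalls what we need about typical price paths. Section 3 proves the non-existence theorem. Section 4 treats Banach spaces and algebras of integrands. Appendix A contains a capacitability lemma.

*Earlier work on pathwise integration.* Föllmer's integral [8] and its rough path extensions [19, 1, 6] are limits of Riemann sums along partitions that do not depend on the integrand, so they are linear in our sense. Vovk [25] gave a probability-free construction of Bichteler's type, with partitions that do depend on the integrand. The result closest to Theorem 3.4 that we know of is due to Łochowski [14]. He showed that one particular scheme, based on finite variation approximations of the integrator, fails for a bounded continuous adapted integrand. Norms on spaces of *processes*, as in [3], are a different matter and are not excluded by our theorem.

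The proof borrows ideas from outside stochastic analysis. The binary search of Section 3.1 is the reason why thresholds cannot be learned online [13], and Ramsey's theorem is used in a related way in [2]. The telescoping sum of Section 3.3 is modeled on arguments that rule out traces on operator ideals; see [7]. Appendix A adapts the regularity theory of Purves and Sudderth [21] for finitely additive measures.

*Notation and conventions.* We write $C:=C([0,1],\mathbb R)$ and $\Omega:=C^d$. The coordinate process is $S$, Wiener measure is $\mathbb W$, the unit vectors of $\mathbb R^d$ are $\mathbf e_i$, and $f_{s,t}:=f(t)-f(s)$.

Let $\mathcal D_n$ be the set of closed dyadic subintervals of $[0,1]$ of length $2^{-n}$, and let $\mathcal D:=\bigcup_n\mathcal D_n$. For $c\in\mathcal D$, let $\phi_c$ be the symmetric tent function of height one with support $c$. For finite sets of integers, $H<H'$ means $\max H<\min H'$. The space of infinite subsets of $M\subseteq\mathbb N$ is $[M]^\infty$.

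A subset of a Polish space is *analytic* if it is empty or a continuous image of $\mathbb N^{\mathbb N}$. Borel sets are analytic. Analytic sets are universally measurable, have the Baire property, and are stable under countable unions and intersections and under Borel images and preimages. We also use two theorems.

- *Kondô–Tugué* [12, 29.26]. If $A\subseteq X\times Y$ is analytic and $a\in\mathbb R$, then the set of pairs $(x,\mu)$ with $\mu(A_x)>a$ is analytic. Here $\mu$ ranges over the probability measures on $Y$.
- *Silver* [12, 29.8]. If $\mathcal N\subseteq[\mathbb N]^\infty$ is analytic, then every infinite $M$ has an infinite subset $M'$ such that $[M']^\infty$ is contained in $\mathcal N$ or disjoint from it.

## 2. Linear pathwise integrals

### 2.1. Definition and examples

**Definition 2.1.** A *linear pathwise integral* is a family $I=(I_\omega)_{\omega\in\Omega}$ of linear functionals $I_\omega\colon E_\omega\to\mathbb R$, on linear subspaces $E_\omega\subseteq C^d$, whose graph
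$$\{(\omega,f,I_\omega f):\omega\in\Omega,\ f\in E_\omega\}\subseteq\Omega\times C^d\times\mathbb R$$
is analytic.

The functional $I_\omega$ may use all of $\omega$ and need not be continuous in any sense. On paths that a theory does not treat, one takes $E_\omega=\{0\}$.

**Example 2.2.** (i) Let $I^n\colon\Omega\times C^d\to\mathbb R$ be Borel and linear in the second variable. Then $I_\omega f:=\lim_nI^n(\omega,f)$, on the space where the limit exists, has a Borel graph. Examples are Riemann sums along partitions that are Borel functions of $\omega$, and the regularizations of [23] along any sequence of parameters. The same holds for iterated limits and for limits along a Borel filter.

(ii) Let $(\omega,f)\mapsto\|f\|_\omega\in[0,\infty]$ be Borel, and a norm in $f$ on the space where it is finite. Suppose that smooth functions have finite norm, and that $f\mapsto\int_0^1f\,d\omega$ is $\|\cdot\|_\omega$-bounded on them. Its extension to the closure of the smooth functions is a linear pathwise integral. Indeed, the graph is a projection of the Borel set of all $(\omega,f,y,(f_n))$ with $f_n$ smooth, $\|f_n-f\|_\omega\to0$ and $\int f_n\,d\omega\to y$.

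### 2.2. Comparison with the Itô integral

Let $\mathbb P$ be a probability measure on $\Omega$ under which $S$ is a semimartingale. An *integrand* is a bounded continuous $\mathbb R^d$-valued process adapted to the augmented filtration. We always take Borel versions of integrands and of their integrals. Given a linear pathwise integral $I$, set
$$A_F:=\Big\{\omega:\ F(\omega)\in E_\omega\text{ and }I_\omega F(\omega)=\Big(\int_0^1F\,dS\Big)(\omega)\Big\}.$$
This is the event on which $I$ integrates $F$ correctly.

We write $\mathrm{UC}$ for the space of bounded uniformly continuous maps $F\colon\Omega\to C^d$ such that $F_t(\omega)$ depends only on $\omega|_{[0,t]}$, and $F_1=0$. The next lemma provides a worst integrand.

**Lemma 2.3.** *Let $\mathscr A$ be either $\mathrm{UC}$ or the space of all integrands. There is $F^*\in\mathscr A$ with $|F^*|\le1$ such that $\mathbb P(A_{F^*}\setminus A_F)=0$ for every $F\in\mathscr A$.*

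*Proof.* Choose a sequence $(F^j)_{j\ge1}$ in $\mathscr A$ for which $A:=\bigcap_jA_{F^j}$ has minimal probability. Then $\mathbb P(A\setminus A_F)=0$ for all $F\in\mathscr A$. After rescaling, $|F^j|\le2^{-j}$ and $\mathbb P(|\int_0^1F^jdS|>2^{-j})\le2^{-j}$. For each $u\in[0,1]^{\mathbb N}$, the process $F^u:=\sum_ju_jF^j$ belongs to $\mathscr A$, and its integral is almost surely $\sum_ju_j\int_0^1F^jdS$.

Fix $\omega\notin A_{F^j}$ for which the series of integrals converges absolutely, and fix all $u_i$ with $i\ne j$. At most one value of $u_j$ puts $\sum_iu_i(F^i,\int_0^1F^idS)(\omega)$ in the graph of $I_\omega$, because this graph is a vector space. By Fubini's theorem, $\mathbb P(A_{F^u}\setminus A)=0$ for Lebesgue almost every $u$. ∎

### 2.3. Typical price paths

The outer measure $\overline P(A)$ of [19] is the infimum of those $\lambda>0$ for which there are simple strategies $H^n$ with $\lambda+(H^n\cdot S)\ge0$ and $\liminf_n(\lambda+(H^n\cdot S)_1)\ge\mathbf 1_A$ on all of $\Omega$. A property holds for *typical price paths* if it fails only on a $\overline P$-null set. In this context, adaptedness refers to the raw filtration. A *step function* is an adapted process that is constant on the intervals $[\tau_k,\tau_{k+1})$ between stopping times, finitely many on each path.

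Put $\tau^n_0:=0$ and $\tau^n_{k+1}:=\inf\{t\ge\tau^n_k:|S_t-S_{\tau^n_k}|=2^{-n}\}$, and let
$$\Sigma^n_t(\omega,f):=\sum_{k:\,\tau^n_k\le1}f(\tau^n_k)\cdot\omega_{\tau^n_k\wedge t,\,\tau^n_{k+1}\wedge t}.$$
Fix $p\in(2,3)$ and $q>0$ with $2/p+1/q>1$, and let $1/r=1/p+1/q$. A path $f$ is *controlled* by $\omega$ if $f_{s,t}-f'_s\omega_{s,t}$ has finite $r$-variation for some $f'$ of finite $q$-variation. We use three facts from [19].

**(P1)** For Borel sets, $\mathbb W(A)\le\overline P(A)$, and every $\overline P$-null set is $\mathbb W$-null (Lemma 2.4 and Proposition 2.6 there).

**(P2)** Let $F$ be continuous and adapted, and let $F^m$ be step functions with $\sup_\omega\|F^m-F\|_\infty=o((\log m)^{-1/2})$. For typical price paths, $(F^m\cdot S)$ converges uniformly to the model free Itô integral $\int F\,dS$ (Corollary 3.6 there).

**(P3)** A typical price path $\omega$ has finite $p$-variation and an Itô rough path lift. For every continuous $f$ controlled by $\omega$, the sums $\Sigma^n(\omega,f)$ converge uniformly to the rough path integral (Theorem 4.12, Lemma 4.14 and Theorem 4.19 there).

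## 3. Non-existence of a linear pathwise Itô integral

In Sections 3.1–3.3, $\mathbb P$ is a Borel probability measure on a Polish space $\Xi$, the Borel map $B\colon\Xi\to C$ is a Brownian motion, and $\mathrm{UC}$ is taken with $d=1$.

**Assumption (Lin).** The set $\Gamma\subseteq\Xi\times C\times\mathbb R$ is analytic, each section $\Gamma_\xi$ is a linear subspace of $C\times\mathbb R$, and $A\subseteq\Xi$ is Borel. For every $F\in\mathrm{UC}$,
$$\Big(F(B),\int_0^1F(B)\,dB\Big)(\xi)\in\Gamma_\xi\qquad\text{for almost every }\xi\in A.$$

We shall deduce that $(0,1)\in\Gamma_\xi$ almost surely on $A$, so that $\Gamma_\xi$ is not a graph.

The idea is to bet on $B$ in many short time slots, at a different frequency in each, and to label the slots according to the outcome. If a binary search driven by the labels selects the frequencies, then the integrand is adapted, although in the end the two kinds of slots are separated in frequency. On sparse sets of frequencies, an analytic set can see only their order. Hence $\Gamma$ must also accept integrands whose winning and losing parts have frequencies prescribed in advance. We chain these so that the losing part of each cancels the winning part of the next.

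### 3.1. Adapted integrands from a binary search

For $c\in\mathcal D$ let
$$\zeta_c:=\int_0^1\phi_c\,dB=-\int_0^1\phi_c'(t)B_t\,dt,$$
and let $s_c\in\{-1,1\}$ be its sign. The variable $\zeta_c$ is centered Gaussian with variance $|c|/3$, so $\mathbb E|\zeta_c|=\kappa|c|^{1/2}$ for a constant $\kappa>0$. Applying (Lin) to deterministic integrands gives, almost surely on $A$,
$$(\phi_c,\zeta_c)\in\Gamma_\xi\quad\text{for all }c\in\mathcal D.\tag{1}$$

For finitely supported $x\colon\mathcal D\to\mathbb R$ define
$$\Psi(x):=\sum_cx_cs_c(\phi_c,\zeta_c)=\Big(\sum_cx_cs_c\phi_c,\ \sum_cx_c|\zeta_c|\Big).$$
Thus $x_c=1$ describes a bet on $c$ that is won, and $x_c=-1$ a bet that is lost. Let $X$ be the countable set of finitely supported $x\colon\mathcal D\to\{-1,0,1\}$ whose support consists of non-overlapping intervals. For $x\in X$, the first component of $\Psi(x)$ is bounded by one.

For $r\in\{0,1,2,3\}$ let $K_r:=\{r,r+4,r+8,\dots\}$. Define $G_r\subseteq X^{K_r}$ as the set of sequences $(x_k)$ such that, for almost every $\xi\in A$,
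$$\sum_{k\in K_r}2^{-k}\Psi(x_k)(\xi)\quad\text{converges in }C\times\mathbb R\text{ to an element of }\Gamma_\xi.\tag{2}$$
The set of pairs $(\xi,(x_k))$ satisfying (2) is analytic. Hence $G_r$ is analytic by the Kondô–Tugué theorem.

Let $J\in\mathcal D$, $2^{-n}\le|J|$ and $|b|<2^{n/2}$. A *packet* on $J$ with *frequency* $n$ and *drift* $b$ is a random element $y$ of $X$ of the following form. The coordinates $y_c$ with $c\in\mathcal D_n$, $c\subseteq J$, are independent signs of mean $b2^{-n/2}$, and all other coordinates vanish. Its density with respect to the packet of drift zero is
$$p_b(y):=\prod_c(1+b2^{-n/2}y_c).$$

Fix $j\in\{1,\dots,32\}$ until the end of Section 3.2. At *stage* $k\ge0$ we use $L:=32^k$ slots $J_1,\dots,J_L\in\mathcal D_{5k+5}$. The slot $J_l$ is the $j$th of the 32 equal parts of the $l$th interval of $\mathcal D_{5k}$. All frequencies at this stage are at least $5k+5$. A *label* $a\in\{0,1\}$ has weight and drift
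$$(w_a,b_a):=\begin{cases}(2/3,\ 2^k),&a\equiv k\pmod2,\\(1/3,\ -2^{k+1}),&a\not\equiv k\pmod 2.\end{cases}$$
Note that $w_0b_0+w_1b_1=0$.

Given $e\in\{0,1\}^L$, a set $R$ of $L$ frequencies has exactly one enumeration $m_1,\dots,m_L$ such that
$$\text{for all }l<l':\qquad m_l<m_{l'}\iff e_l=0.\tag{3}$$
Namely, $m_l$ is the least remaining element if $e_l=0$ and the greatest otherwise. Let $\rho_k(e,R)$ be the law of a sum of independent packets on $J_1,\dots,J_L$, with frequencies $m_l$ and drifts $b_{e_l}$. A *mixture over* a set $H$ is a law of the form
$$\sum_{e\in\{0,1\}^L}w(e)\,\rho_k(e,R_e),\qquad w(e):=\prod_lw_{e_l},\quad R_e\subseteq H.$$

The binary search gives a first example. Let $H$ consist of $2^L-1$ frequencies. Assign the median of $H$ to the empty word. Then recursively assign the upper half to the binary words beginning with $0$ and the lower half to those beginning with $1$. This gives a bijection $m$ from the words of length less than $L$ onto $H$. For every $e$, the numbers $m_l:=m(e_1\dots e_{l-1})$ satisfy (3). Let $\mu_k^H$ be the mixture with $R_e=\{m_1,\dots,m_L\}$.

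**Lemma 3.1.** *Under (Lin), for every $r$ and every choice of the sets $H_k$,*
$$\Big(\bigotimes_{k\in K_r}\mu_k^{H_k}\Big)(G_r)=1.$$

*Proof.* *Step 1: removing the drift.* Take independent fair signs $\chi_{k,c}$ and uniform variables $U_{k,l}$ on $[0,1]$. At stage $k$, put $\bar p:=w_0p_{b_0}+w_1p_{b_1}$ and define $y_l$ and $e_l$ recursively:

- $y_l$ is the restriction of $\chi_{k,\cdot}$ to the intervals $c\subseteq J_l$ in $\mathcal D_n$, where $n=m(e_1\dots e_{l-1})$;
- $e_l=0$ if and only if $U_{k,l}\le w_0p_{b_0}(y_l)/\bar p(y_l)$.

Let $x_k:=\sum_ly_l$, and let $\mu^0$ be the law of $(x_k)_{k\in K_r}$.

Given the earlier labels and packets, $y_l$ is a packet of drift zero. After weighting by $\bar p(y_l)$, the label $e_l$ equals $a$ with probability $w_a$, and $y_l$ then has drift $b_a$. So the density $\Lambda_k:=\prod_l\bar p(y_l)$ gives $x_k$ the law $\mu_k^{H_k}$.

For a packet of drift zero on $J_l$,
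$$\mathbb E[p_bp_{b'}]=(1+bb'2^{-n})^{2^n|J_l|}\le\exp(bb'|J_l|).$$
Put $z:=4^k|J_l|=8^{-k}/32$. Since $\exp(t)\le1+t+t^2$ for $t\le1$, the conditional second moment of $\bar p(y_l)$ is at most
$$\tfrac49\exp(z)+\tfrac49\exp(-2z)+\tfrac19\exp(4z)\le1+4z^2.$$
Hence $\mathbb E\Lambda_k^2\le\exp(4Lz^2)\le\exp(2^{-k})$. The $\Lambda_k$ are independent with mean one, so their partial products converge in $L^2$. It follows that $\bigotimes_k\mu_k^{H_k}\ll\mu^0$. It remains to prove $\mu^0(G_r)=1$.

*Step 2: realizing $\mu^0$ by adapted integrands.* Let $\eta_{k,c}$ be fair signs, with the $\eta_{k,c}$, the $U_{k,l}$ and $\xi$ all independent. Run Step 1 with $\chi_{k,c}:=\eta_{k,c}s_c(\xi)$. The conditional law of $(\chi,U)$ given $\xi$ does not depend on $\xi$, so $(\xi,(x_k))$ has law $\mathbb P\otimes\mu^0$. By Fubini's theorem, it suffices to fix $(\eta,U)$ and to prove (2) for almost every $\xi\in A$.

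For fixed $(\eta,U)$ we have
$$\Psi(x_k)=\sum_ca_{k,c}(s)\,(\phi_c,\zeta_c),\qquad a_{k,c}(s):=\eta_{k,c}\mathbf 1_{\{c\in\operatorname{supp}x_k\}}.$$
Here $c$ ranges over the finite set $\mathcal C_k$ of intervals that can occur at stage $k$, and $s=(s_c)_{c\in\mathcal C_k}$. If $c\subseteq J_l$, then $a_{k,c}$ depends only on $e_1,\dots,e_{l-1}$, and hence only on signs of intervals to the left of $J_l$. So $\Psi(x_k)$ consists of an adapted integrand and its Itô integral.

To obtain an element of $\mathrm{UC}$, extend each $a_{k,c}$ to $[-1,1]^{\mathcal C_k}$ so that it is affine in each variable. Evaluate it at $\tilde s_c:=(-1)\vee(\zeta_c/\delta_k)\wedge1$, where $\delta_k>0$ is so small that $\mathbb P(\tilde s\ne s)\le2^{-k}$. Then $F^k:=\sum_ca_{k,c}(\tilde s)\phi_c$ is an adapted Lipschitz functional of $B$. It is bounded by one, because it is a convex combination of its values at the vertices of the cube.

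Thus $F:=\sum_{k\in K_r}2^{-k}F^k$ belongs to $\mathrm{UC}$, and almost surely $\int_0^1F\,dB=\sum_k2^{-k}\sum_ca_{k,c}(\tilde s)\zeta_c$. By the Borel–Cantelli lemma, $\tilde s=s$ at all but finitely many stages. So the series in (2) converges, and it differs from $(F,\int_0^1F\,dB)$ by a finite linear combination of the pairs $(\phi_c,\zeta_c)$. Now (Lin) and (1) give (2). ∎

### 3.2. Only the order of the frequencies matters

We next replace the binary search by arbitrary mixtures.

**Lemma 3.2.** *Assume (Lin). For $k\in K_r$ let $h_k\ge32^k$ be an integer, and for each set $H$ of $h_k$ frequencies let $\nu_k^H$ be a mixture over $H$ at stage $k$. Then for every infinite $M\subseteq\mathbb N$ and every $\varepsilon>0$ there are subsets $H_r<H_{r+4}<\cdots$ of $M$ with*
$$\Big(\bigotimes_{k\in K_r}\nu_k^{H_k}\Big)(G_r)\ge1-\varepsilon.$$

*Proof.* Fix $k$ and a free ultrafilter $\mathcal V$ on $M$. For $u\in\ell^\infty(X)$ and $e\in\{0,1\}^L$, define by downward induction on $|R|$
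$$g_{e,u}(R):=\int u\,d\rho_k(e,R)\quad(|R|=L),\qquad g_{e,u}(R):=\lim_{n\to\mathcal V}g_{e,u}(R\cup\{n\})\quad(|R|<L).$$
Then $\sigma_k(u):=\sum_ew(e)g_{e,u}(\varnothing)$ defines a finitely additive probability on $X$.

Take finitely many functions $u$, a number $\delta>0$ and an integer $a\ge5k+5$. Successively choose $a<n_1<n_2<\cdots$ in $M$ such that
$$|g_{e,u}(R\cup\{n_i\})-g_{e,u}(R)|<\delta/L$$
for these $u$, for all $e$, and for all $R\subseteq\{n_1,\dots,n_{i-1}\}$ with $|R|<L$. This is possible because each step imposes finitely many conditions, each of which holds on a set in $\mathcal V$.

It follows that $|g_{e,u}(R)-g_{e,u}(\varnothing)|<\delta$ for every $L$-element subset $R$ of $\{n_1,n_2,\dots\}$. So every mixture over this set integrates each of the chosen $u$ to within $\delta$ of $\sigma_k(u)$.

Therefore $\sigma_k$ lies in the weak\* closure of $\{\mu_k^H:H\subseteq M,\ \min H>a\}$ and in that of $\{\nu_k^H:H\subseteq M,\ \min H>a\}$. The claim now follows from Lemma 3.1 and Lemma A.1. ∎

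### 3.3. A telescoping sum

**Proposition 3.3.** *Under (Lin), $(0,1)\in\Gamma_\xi$ for almost every $\xi\in A$.*

*Proof.* *Step 1: the construction.* Let $N$ be an infinite subset of $\{10,11,\dots\}$. Split it into consecutive blocks $N_0<N_1<\cdots$ with $|N_t|=32^t$. Then $\min N_t\ge5t+5$.

On an auxiliary probability space, define independent $X$-valued variables $Z_0,Z_1,\dots$ as follows. The variable $Z_k$ is a sum of independent packets of drift $2^k$, one on each of the $32^k$ intervals of $\mathcal D_{5k}$. From left to right, their frequencies are

- the elements of $N_k$ in increasing order, if $k$ is even;
- the $32^k$ least elements of $N_{k+2}$ in decreasing order, if $k$ is odd.

Independently of these variables, give each interval of $\bigcup_k\mathcal D_{5k+5}$ an independent uniform color in $\{1,2,3\}$.

For $i\in\{1,2,3\}$ and $j\in\{1,\dots,32\}$, consider the slots $J_1,\dots,J_L$ of stage $k$ that belong to $j$. Let $D_k^{i,j}\in X$ agree with $-Z_{k+1}$ on the slots of color $i$, agree with $Z_k$ on the other slots, and vanish elsewhere. Each interval of $\mathcal D_{5k+5}$ is a slot for exactly one $j$, and it has exactly one color. Hence
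$$\sum_{i=1}^3\sum_{j=1}^{32}D_k^{i,j}=2Z_k-Z_{k+1}.\tag{4}$$

*Step 2: the law of $D_k^{i,j}$ is a mixture.* Of $Z_k$ and $Z_{k+1}$, the one with even index has strictly increasing frequencies along $J_1,\dots,J_L$. The one with odd index has strictly decreasing frequencies. All the increasing frequencies lie below all the decreasing ones, because the blocks involved are $N_k<N_{k+3}$ for even $k$ and $N_{k+1}<N_{k+2}$ for odd $k$.

Put $e_l:=0$ if $D_k^{i,j}$ uses the variable with even index on $J_l$, and $e_l:=1$ otherwise. These labels are independent with weights $w_0,w_1$. Given $e$, the restrictions of $D_k^{i,j}$ to the slots are independent packets with drifts $b_{e_l}$, and their frequencies satisfy (3). So the law of $D_k^{i,j}$ is a mixture over
$$H_k(N):=N_k\cup N_{k+1}\cup N_{k+2}\cup N_{k+3}.$$
It depends only on $k$, $j$ and $H=H_k(N)$, and we denote it by $\nu_{k,j}^H$. The same recipe defines $\nu_{k,j}^H$ for every set $H$ of $32^k+\dots+32^{k+3}$ frequencies. For fixed $r,i,j$, the variables $D_k^{i,j}$ with $k\in K_r$ are independent.

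*Step 3: the choice of $N$.* Let
$$\mathcal N_{r,j}:=\Big\{N:\ \Big(\bigotimes_{k\in K_r}\nu_{k,j}^{H_k(N)}\Big)(G_r)>1-\tfrac1{400}\Big\}.$$
The product measure depends continuously on $N$, so this set is analytic.

Every infinite $M\subseteq\{10,11,\dots\}$ has a subset in $\mathcal N_{r,j}$. To see this, fill the blocks $N_0,\dots,N_{r-1}$ with the first elements of $M$. Then apply Lemma 3.2 to the rest of $M$ and append the sets $H_r<H_{r+4}<\cdots$ that it provides.

By Silver's theorem, $M$ therefore has an infinite subset $M'$ with $[M']^\infty\subseteq\mathcal N_{r,j}$. Applying this to the finitely many pairs $(r,j)$ in turn, we find one $N$ that belongs to all the sets $\mathcal N_{r,j}$. There are $4\cdot3\cdot32=384$ triples $(r,i,j)$. So for this $N$, with positive probability,
$$(D_k^{i,j})_{k\in K_r}\in G_r\qquad\text{for all }r,i,j.\tag{5}$$

*Step 4: summation.* On the product of $\Xi$ with the auxiliary space, the second component of $\Psi(Z_k)$ is a sum of independent terms $(Z_k)_c|\zeta_c|$, indexed by a partition of $[0,1]$. Its mean is $\sum_c2^k|c|^{1/2}\kappa|c|^{1/2}=2^k\kappa$, and its variance is at most one. The first component is bounded by one. Hence
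$$2^{-k}\Psi(Z_k)\to(0,\kappa)\qquad\text{almost surely.}\tag{6}$$
Fix an auxiliary outcome for which (5) holds and (6) holds $\mathbb P$-almost surely. By (4),
$$\sum_{k<n}2^{-k}\sum_{i,j}\Psi(D_k^{i,j})=2\Psi(Z_0)-2\cdot2^{-n}\Psi(Z_n)\longrightarrow2\Psi(Z_0)-(0,2\kappa).$$
By (5), for almost every $\xi\in A$ this limit is a sum of 384 elements of $\Gamma_\xi$. By (1), also $\Psi(Z_0)\in\Gamma_\xi$. Thus $(0,2\kappa)\in\Gamma_\xi$. ∎

### 3.4. The main theorem and its consequences

We return to the setting of Section 2.2 and write $\langle S\rangle:=\sum_i\langle S^i\rangle$.

**Theorem 3.4.** *Let $I$ be a linear pathwise integral, and let $S$ be a semimartingale under $\mathbb P$. There is a continuous adapted process $F$ with $|F|\le1$ such that, almost surely on $\{\langle S\rangle_1>0\}$,*
$$F(\omega)\notin E_\omega\qquad\text{or}\qquad I_\omega F(\omega)\ne\Big(\int_0^1F\,dS\Big)(\omega).$$
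*If $\mathbb P=\mathbb W$, then $F$ can be chosen in $\mathrm{UC}$.*

On the event $\{\langle S\rangle_1=0\}$, almost every path has finite variation and the Stieltjes integral does the job. So the event in the theorem cannot be enlarged.

*Proof.* Suppose first that $\mathbb P=\mathbb W$, and take $F^*\in\mathrm{UC}$ from Lemma 2.3. Then (Lin) holds with $\Xi=\Omega$, $B=S^1$, $A=A_{F^*}$ and
$$\Gamma_\omega=\{(f,I_\omega(f\mathbf e_1)):f\mathbf e_1\in E_\omega\}.$$
No section contains $(0,1)$, so Proposition 3.3 gives $\mathbb W(A_{F^*})=0$.

In general, take $F^*$ from Lemma 2.3 for the space of all integrands. It suffices to show that $A':=A_{F^*}\cap\{\langle S^i\rangle_1>a\}$ is null for each $i$ and each $a>0$. Write $S^i=S^i_0+Y+V$, where $Y$ is a continuous local martingale and $V$ is continuous of finite variation.

Let $\Xi$ be the product of $\Omega$ with a Wiener space. By the Dambis–Dubins–Schwarz theorem [22, Section V.1], it carries a Brownian motion $\beta$ with $Y_t=\beta_{\langle Y\rangle_t}$. Put
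$$B_u:=a^{-1/2}\beta_{au},\qquad\theta_t:=1\wedge\frac{\langle Y\rangle_t}{a}.$$
For $\xi\in\Xi$ with first coordinate $\omega$, let $\Gamma_\xi$ consist of the pairs $(f,y)$ such that
$$(f\circ\theta)\mathbf e_i\in E_\omega\qquad\text{and}\qquad I_\omega\big((f\circ\theta)\mathbf e_i\big)=a^{1/2}y+\int_0^1f(\theta_t)\,dV_t.$$
With Borel versions of $\theta$ and $V$, this defines an analytic set. Its sections are linear and do not contain $(0,1)$.

Let $F\in\mathrm{UC}$ be one-dimensional. The process $F_{\theta_t}(B)$ is bounded and continuous. It is adapted on $\Omega$, because the path of $B$ stopped at $\theta_t$ is a measurable function of $(Y,\langle Y\rangle)|_{[0,t]}$. Since $F_1=0$, the time change formula gives
$$\int_0^1F_{\theta_t}(B)\,dY_t=a^{1/2}\int_0^1F(B)\,dB\qquad\text{almost surely on }\{\theta_1=1\}.$$
Hence (Lin) holds with $A=\{\xi:\omega\in A'\}$, up to a null set. Proposition 3.3 gives $\mathbb P(A')=0$. ∎

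**Corollary 3.5.** *Let $I^n\colon\Omega\times C^d\to\mathbb R$ be Borel and linear in the second variable. There is $F\in\mathrm{UC}$ such that, $\mathbb W$-almost surely, $I^n(\omega,F(\omega))$ does not converge to $\int_0^1F\,dS$.*

*Proof.* Apply Theorem 3.4 to Example 2.2(i). ∎

**Corollary 3.6.** *For every linear pathwise integral $I$ there is $F\in\mathrm{UC}$ such that the set of paths on which $I$ fails to give the model free Itô integral of $F$ has outer measure $\overline P$ equal to one.*

*Proof.* By (P1) and (P2), the model free integral agrees $\mathbb W$-almost surely with the Itô integral. For the process $F$ of Theorem 3.4, the set in question thus contains a Borel set of Wiener measure one. Now use (P1). ∎

**Remark 3.7.** Both hypotheses matter. The integral of [4, 11] has a Borel graph and integrates every continuous adapted process correctly, so linearity cannot be dropped.

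Under the continuum hypothesis there is a medial limit; see [17]. Let $I^n$ be the dyadic left Riemann sums. As in [17], the condition $\operatorname{lim\,med}_n(|I^n(\omega,f)-y|\wedge1)=0$ then defines a universally measurable graph that integrates every continuous adapted process correctly. Its sections are linear. So, if ZFC is consistent, it does not prove Theorem 3.4 with "analytic" weakened to "universally measurable".

**Remark 3.8.** Some theories integrate a path together with extra data, such as a Gubinelli derivative. If the enhanced integrands form a vector space on which the integral is linear, then the pairs (path, integral) form a vector space $\Gamma_\omega$. Suppose that such a theory is analytic and contains the Brownian Itô integral. By Proposition 3.3, it must almost surely give a nonzero integral to some enhancement of the zero path. In financial terms, it reports a gain from holding nothing.

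## 4. Banach spaces and algebras of integrands

### 4.1. A Banach space theory for typical price paths

The proof of Theorem 3.4 needs arbitrarily high frequencies at each amplitude. We now show that any a priori regularity removes the obstruction.

Let $\Phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing and vanish only at zero. The $\Phi$-variation $V_\Phi(f)$ is the supremum of $\sum_i\Phi(|f_{t_i,t_{i+1}}|)$ over all partitions of $[0,1]$. Choose $n_1<n_2<\cdots$ with $2^{-n_m}/\Phi(1/m)\to0$. Let $E_\omega^\Phi$ be the space of $f\in C^d$ for which $\Sigma^{n_m}(\omega,f)$ converges uniformly, with the norm
$$\|f\|_\omega:=\|f\|_\infty+\sup_m\|\Sigma^{n_m}(\omega,f)\|_\infty.$$
Denote the limit by $\Sigma(\omega,f)$.

**Theorem 4.1.** *Each $E^\Phi_\omega$ is a Banach space on which $\Sigma(\omega,\cdot)$ is a linear contraction into $C$, and $\Sigma$ has a Borel graph. Moreover:*

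*(i) For typical price paths, $E^\Phi_\omega$ contains all continuous controlled paths, and on these $\Sigma$ is the rough path integral.*

*(ii) Let $F$ be continuous and adapted. For typical price paths with $V_\Phi(F(\omega))<\infty$, we have $F(\omega)\in E^\Phi_\omega$, and $\Sigma(\omega,F(\omega))$ is the model free Itô integral.*

*Proof.* Each $\Sigma^n$ is jointly Borel, and it is linear and continuous in $f$. So $f\mapsto(f,(\Sigma^{n_m}(\omega,f))_m)$ identifies $E_\omega^\Phi$ with a closed subspace of the product of $C^d$ and the space of convergent sequences in $C$. This proves the first sentence. Part (i) is (P3).

For (ii), fix $m$ and put $n:=n_m$. Let $T_0:=0$ and $T_{i+1}:=\inf\{t\ge T_i:|F_t-F_{T_i}|=1/m\}$, and define $F^m:=\sum_iF_{T_i}\mathbf 1_{[T_i,T_{i+1})}$. The step function
$$\tilde F^m:=F^m+\sum_k(F-F^m)_{\tau^n_k}\mathbf 1_{[\tau^n_k,\tau^n_{k+1})}$$
satisfies $\|\tilde F^m-F\|_\infty\le2/m$. By (P2), $(\tilde F^m\cdot S)$ converges uniformly to $\int F\,dS$ for typical price paths.

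Let $\bar T_i$ be the first of the times $\tau^n_k$ that is at least $T_i$. Sampling $F^m$ at the times $\tau^n_k$ postpones its jump at $T_i$ to $\bar T_i$. Therefore
$$(\tilde F^m\cdot S)_t-\Sigma^n_t(\omega,F)=\sum_{i\ge1:\,T_i\le1}F_{T_{i-1},T_i}\cdot S_{T_i\wedge t,\,\bar T_i\wedge t}.$$
There are at most $V_\Phi(F)/\Phi(1/m)$ terms, each of modulus at most $2^{1-n}/m$. By the choice of $n_m$, the sum tends to zero uniformly whenever $V_\Phi(F(\omega))<\infty$. ∎

The following statement was conjectured in [19, Remark 4.20]. An almost sure version under a fixed semimartingale measure is in [1].

**Corollary 4.2.** *Let $F$ be continuous and adapted. For typical price paths $\omega$ such that $F(\omega)$ is controlled by $\omega$, the rough path integral of $F(\omega)$ equals the model free Itô integral.*

*Proof.* A path controlled by a path of finite $p$-variation has finite $p$-variation, because $f'$ is bounded and $r<p$. Apply both parts of Theorem 4.1 with $\Phi(u)=u^p$. ∎

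### 4.2. Algebras of integrands

Nonlinear problems require that integrands can be multiplied. We take $d=1$ and $\mathbb P=\mathbb W$.

**Theorem 4.3.** *Let $\alpha\in(0,1]$. The following are equivalent.*

*(i) There is a linear pathwise integral such that each $E_\omega$ is closed under pointwise products, and $\mathbb W(A_F)=1$ for every integrand $F$ with $\alpha$-Hölder paths.*

*(ii) $\alpha>1/4$.*

*If these hold, the $E_\omega$ can be chosen as Banach spaces on which multiplication and integration are continuous.*

The sufficiency follows the pattern of rough path estimates, as in [10, 9]. The exponent $1/4$ is known as the limit of a particular construction for fractional Brownian motion [5]. The necessity proved here applies to every construction.

*Proof.* *(ii) implies (i).* We may assume $\alpha\le1/2$. Choose $\delta>0$ with $2\delta<2\alpha-1/2$, and put $\gamma:=\alpha+1/2-2\delta$. Then $1-\alpha<\gamma<1$. Let $\omega$ be $(1/2-\delta)$-Hölder; for all other paths take $E_\omega=\{0\}$.

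For $s<t$ in $2^{-n}\mathbb Z\cap[0,1]$ define
$$\Delta^n_{s,t}(f):=\sum_{[a,b]\in\mathcal D_n,\ [a,b]\subseteq[s,t]}f_{a,m}\,\omega_{m,b},\qquad m:=\frac{a+b}2.$$
This is the difference between the dyadic left Riemann sums of levels $n+1$ and $n$ on $[s,t]$. Let $E_\omega$ be the Banach space with norm
$$\|f\|_\omega:=\|f\|_{C^\alpha}+\sup_n\sup_{s<t}\frac{2^{n\delta}|\Delta^n_{s,t}(f)|}{(t-s)^\gamma}.$$
On this space the dyadic Riemann sums converge. Their limit $I_\omega$ is bounded, and its graph is Borel.

For $f,g\in E_\omega$ of norm at most one,
$$\Delta^n_{s,t}(fg)=\sum f(a)\Delta^n_{a,b}(g)+\sum g(a)\Delta^n_{a,b}(f)+\sum f_{a,m}\,g_{a,m}\,\omega_{m,b}.$$
Since $\alpha+\gamma>1$, Young's inequality for finite sums [26] bounds the first two sums by a constant times $2^{-n\delta}(t-s)^\gamma$. The third is at most an $\omega$-dependent constant times
$$(t-s)2^{-n(2\alpha-1/2-\delta)}\le2^{-n\delta}(t-s)^\gamma.$$
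So multiplication is a bounded operation on $E_\omega$.

Now let $F$ be an integrand and $K\ge1$. Truncate the increments $F_{a,m}$ at $\pm K2^{-n\alpha}$. This changes nothing on $\{\|F\|_{C^\alpha}\le K\}$. It turns $\Delta^n_{s,t}(F)$ into the Itô integral over $[s,t]$ of a process bounded by $K2^{-n\alpha}$. The modulus of this integral exceeds $nK2^{-n\alpha}(t-s)^{1/2}$ with probability at most $2\exp(-n^2/2)$.

There are at most $4^n$ pairs $(s,t)$. Since $2^{-n}\le t-s$ and $2\delta<\alpha$, we have
$$n2^{-n\alpha}(t-s)^{1/2}\le n2^{-2n\delta}(t-s)^\gamma.$$
By the Borel–Cantelli lemma, $F(\omega)\in E_\omega$ almost surely on $\{\|F\|_{C^\alpha}<\infty\}$. The Riemann sums converge in probability to the Itô integral, which proves (i).

*(i) implies (ii).* Suppose that (i) holds with $\alpha\le1/4$. Let $\lambda$ be the uniform measure on the group $\{-1,1\}^{\mathcal D}$. For $\eta$ in this group put
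$$u_\eta:=\sum_c\eta_c|c|^{1/4}\phi_c.$$
This function is $1/4$-Hölder, since its increment over $[s,t]$ is at most $\sum_n2^{1-n/4}\min(1,2^n|t-s|)$.

Let $z_{c,c'}:=\int_0^1\phi_c\phi_{c'}\,dS$. We fix $\omega$ with the following three properties, each of which holds almost surely.

(a) For $\lambda$-almost every $\eta$, the functions $u_\eta$ and $u_\eta\phi_c$, $c\in\mathcal D$, belong to $E_\omega$, and
$$I_\omega(u_\eta\phi_c)=\sum_n\sum_{c'\in\mathcal D_n}\eta_{c'}|c'|^{1/4}z_{c,c'}.$$
This follows from (i) and Fubini's theorem. Indeed, for fixed $\eta$ the series converges geometrically in $L^2(\mathbb W)$ to the Itô integral.

(b) $\sum_{c'}|c'|^{1/2}z_{c,c'}^2<\infty$ for every $c$. This sum has finite expectation.

(c) $\sum_c|c|^{1/2}|z_{c,c}|=\infty$. The sum over $\mathcal D_n$ has a positive mean independent of $n$, and variance at most $2^{-n}$.

Let $\theta\in\{-1,1\}^{\mathcal D}$ be arbitrary. Since $\lambda$ is translation invariant and $E_\omega$ is an algebra,
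$$Y_\theta(\eta):=I_\omega(u_\eta u_{\theta\eta})$$
is defined for almost every $\eta$. So the analytic sets
$$\Theta_K:=\{\theta:\lambda(|Y_\theta|\le K)>299/300\},\qquad K\in\mathbb N,$$
cover the whole group. By the Baire category theorem, some $\Theta_K$ is comeager in a cylinder that fixes a finite set $\mathcal D'$ of coordinates.

For finite $\mathcal S\subseteq\mathcal D\setminus\mathcal D'$, let $\theta^{\mathcal S}$ be $\theta$ with the signs in $\mathcal S$ reversed. These maps form a countable family of homeomorphisms of the cylinder. Hence there is $\theta$ with $\theta^{\mathcal S}\in\Theta_K$ for all such $\mathcal S$, including $\mathcal S=\varnothing$. By (a),
$$Q:=Y_\theta-Y_{\theta^{\mathcal S}}=2\sum_{c\in\mathcal S}\sum_{c'}\theta_c\,\eta_c\eta_{c'}\,|c|^{1/4}|c'|^{1/4}z_{c,c'},$$
and $\lambda(|Q|>2K)<1/150$.

By (b), $Q$ is a square integrable Walsh series of degree at most two in $\eta$. Bonami's inequality $\|Q\|_4\le3\|Q\|_2$ and the Paley–Zygmund inequality [18, Section 9.1] give $\lambda(|Q|\ge\|Q\|_2/2)\ge1/144$. Hence $\|Q\|_2\le4K$. Taking the mean of $Q$, we obtain
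$$\Big|\sum_{c\in\mathcal S}\theta_c|c|^{1/2}z_{c,c}\Big|\le2K$$
for every finite $\mathcal S\subseteq\mathcal D\setminus\mathcal D'$. This contradicts (c). ∎

## Appendix A: Analytic sets and finitely additive products

The following lemma transfers analytic sets of full measure between two families of product measures. Its proof combines the method of [21] with Choquet's capacitability argument.

**Lemma A.1.** *Let $X$ be countable. For $k\ge0$, let $(\mu_k^H)$ and $(\nu_k^H)$ be two families of finitely supported probability measures on $X$, each indexed by a collection of nonempty finite subsets of $\mathbb N$. Suppose that there is a finitely additive probability $\sigma_k\in\ell^\infty(X)^*$ which, for every $a$, lies in the weak\* closures of both*
$$\{\mu_k^H:\min H>a\}\qquad\text{and}\qquad\{\nu_k^H:\min H>a\}.$$
*Let $G\subseteq X^{\mathbb N}$ be analytic, with $(\bigotimes_k\mu_k^{H_k})(G)=1$ for all choices of $(H_k)$. Then for every $\varepsilon>0$ there are $H_0<H_1<\cdots$ with $(\bigotimes_k\nu_k^{H_k})(G)\ge1-\varepsilon$.*

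*Proof.* A *position* is a finite sequence $p$ in $X$. Its length is $|p|$, and $q\succeq p$ means that $q$ extends or equals $p$. For a function $u$ on positions that is bounded on each level, put $\sigma u(p):=\sigma_{|p|}(u(p,\cdot))$.

A *cover* of $A\subseteq X^{\mathbb N}$ at $p$ is a function $u\colon\{q:q\succeq p\}\to[0,1]$ such that $\sigma u\le u$, and such that each $x\in A$ extending $p$ has an initial segment $q\succeq p$ with $u(q)=1$. Let $v_A(p)$ be the infimum of $u(p)$ over all covers.

Then $v_A\le1$, the function $v_A$ increases with $A$, and $v_A(p)=0$ if no element of $A$ extends $p$. A cover remains a cover if its value at $p$ is raised within $[0,1]$. Joining nearly optimal covers at the successors of $p$ shows that $v_A\le\sigma v_A$.

*Step 1. Let $A_n\uparrow A$, and let $u$ be a $[0,1]$-valued function with $\sigma u\le u$ and $u\ge v_{A_n}$ for all $n\geq 1$. Then $u\ge v_A$.*

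Fix $p$ and $\rho\in(0,1)$. Let $A_n'$ be the set of $x\in A_n$ extending $p$ such that $v_{A_n}(q)<\rho$ for all initial segments $q\succeq p$ of $x$. Then $s:=\sup_{q\succeq p}v_{A_n'}(q)\le\rho$.

Let $s<t<1$. At each $q\succeq p$ there is a cover $u_q$ of $A_n'$ with $u_q(q)=t$. Follow $tu_q$ until the first position $q'$ with $u_q(q')=1$, and follow $u_{q'}$ from there on. This is a cover at $q$ with initial value $t^2$. Hence $s\le s^2$, and so $s=0$.

Given $\delta\in(0,1)$, we can therefore choose a cover $u_n$ of $A_n'$ at $p$ that equals $\delta2^{-n}$ at all positions of length at most $|p|+n$. On each level, all but finitely many $u_n$ equal these constants. So finite additivity suffices to give $\sigma\sum_nu_n\le\sum_nu_n$.

If $x\in A_n\setminus A_n'$ extends $p$, then $u\ge\rho$ at some initial segment $q\succeq p$ of $x$. Thus $1\wedge(u/\rho+\sum_nu_n)$ covers $A$ at $p$, and $v_A(p)\le u(p)/\rho+\delta$. Let $\delta\to0$ and $\rho\to1$.

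*Step 2.* For a finite sequence $\mathbf H=(H_0<\dots<H_{k-1})$, let $\mathbf H[u]$ be the integral of $u$ over the positions of length $k$ with respect to $\bigotimes_{i<k}\nu_i^{H_i}$. This measure has finite support, so the closure hypothesis gives
$$\mathbf H[\sigma u]>\gamma\quad\Longrightarrow\quad\mathbf H'[u]>\gamma\ \text{ for some extension }\mathbf H'\text{ of }\mathbf H\text{ by one set.}\tag{7}$$
*We claim that if $A_n\uparrow A$ and $\mathbf H[v_A]>\gamma$, then $\mathbf H'[v_{A_n}]>\gamma$ for some $n$ and some proper extension $\mathbf H'$ of $\mathbf H$.*

Put $u_0:=\sup_nv_{A_n}$, so that $u_0\le\sigma u_0$. For ordinals $\beta$ define $u_{\beta+1}:=\sigma u_\beta$, and take suprema at limit ordinals. This increasing family of $[0,1]$-valued functions stabilizes at some $u$ with $\sigma u=u$. By Step 1, $u\ge v_A$.

So there is a least $\beta$ such that $\mathbf H'[u_\beta]>\gamma$ for some $\mathbf H'$ extending or equal to $\mathbf H$. It is not a successor by (7), and it is not a limit because the supports are finite. Hence $\beta=0$, and finiteness of the support provides $n$. Finally, $v_{A_n}\le\sigma v_{A_n}$ and (7) let us make the extension proper.

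*Step 3. We have $v_G(\varnothing)=1$.*

Otherwise there is a cover $u$ of $G$ with $u(\varnothing)<\gamma<1$. We may assume that $u$ stays equal to one once it reaches that value. By the closure hypothesis, we can choose $H_0,H_1,\dots$ successively so that, under $\mu:=\bigotimes_k\mu_k^{H_k}$, the expectation of $u(x|k)$ is less than $\gamma$ for every $k$. Here $x|k$ is the initial segment of length $k$. The events $\{u(x|k)=1\}$ increase and cover $G$. So $\mu(G)\le\gamma$, which is a contradiction.

*Step 4.* Write $G=g(\mathbb N^{\mathbb N})$ with $g$ continuous, and let
$$G(n_1,\dots,n_i):=g(\{y:y_1\le n_1,\dots,y_i\le n_i\}).$$
As $n_i\to\infty$, these sets increase to $G(n_1,\dots,n_{i-1})$. Start from Step 3 and apply Step 2 repeatedly. We obtain $H_0<H_1<\cdots$, integers $n_i$ and lengths $k_1<k_2<\cdots$ such that, with $\nu:=\bigotimes_k\nu_k^{H_k}$,
$$\int v_{G(n_1,\dots,n_i)}(x|k_i)\,\nu(dx)>1-\varepsilon\qquad\text{for all }i.$$
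Let $W_i$ be the set of $x$ for which $x|k_i$ extends to an element of $G(n_1,\dots,n_i)$. These sets decrease, and $\nu(W_i)>1-\varepsilon$.

If $x\in\bigcap_iW_i$, choose $y^i$ with $y^i_l\le n_l$ for $l\le i$ and $g(y^i)|k_i=x|k_i$. A subsequence of $(y^i)$ converges to some $y$, and then $x=g(y)\in G$. Hence $\nu(G)\ge1-\varepsilon$. ∎

## References

[1] Allan, A.L., Liu, C. and Prömel, D.J. (2024). A càdlàg rough path foundation for robust finance. *Finance Stoch.* **28**.

[2] Alon, N., Livni, R., Malliaris, M. and Moran, S. (2019). Private PAC learning implies finite Littlestone dimension. In *Proc. 51st ACM Symposium on Theory of Computing*.

[3] Bartl, D., Kupper, M. and Neufeld, A. (2019). Stochastic integration and differential equations for typical paths. *Electron. J. Probab.* **24**.

[4] Bichteler, K. (1981). Stochastic integration and $L^p$-theory of semimartingales. *Ann. Probab.* **9** 49–89.

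[5] Coutin, L. and Qian, Z. (2002). Stochastic analysis, rough path analysis and fractional Brownian motions. *Probab. Theory Related Fields* **122** 108–140.

[6] Das, P., Kwossek, A.P. and Prömel, D.J. (2025). A rough path approach to pathwise stochastic integration à la Föllmer. arXiv:2507.17363.

[7] Dykema, K., Figiel, T., Weiss, G. and Wodzicki, M. (2004). Commutator structure of operator ideals. *Adv. Math.* **185** 1–79.

[8] Föllmer, H. (1981). Calcul d'Itô sans probabilités. In *Séminaire de Probabilités XV*. Lecture Notes in Math. **850** 143–150.

[9] Friz, P.K. and Zorin-Kranich, P. (2023). Rough semimartingales and $p$-variation estimates for martingale transforms. *Ann. Probab.* **51**.

[10] Gubinelli, M. (2004). Controlling rough paths. *J. Funct. Anal.* **216** 86–140.

[11] Karandikar, R.L. (1995). On pathwise stochastic integration. *Stochastic Process. Appl.* **57** 11–18.

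[12] Kechris, A.S. (1995). *Classical Descriptive Set Theory*. Springer.

[13] Littlestone, N. (1988). Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. *Mach. Learn.* **2** 285–318.

[14] Łochowski, R.M. (2012). Pathwise stochastic integration with finite variation processes uniformly approximating càdlàg processes. arXiv:1211.3868.

[15] Lyons, T. (1991). On the non-existence of path integrals. *Proc. Roy. Soc. London Ser. A* **432** 281–290.

[16] Lyons, T. (1998). Differential equations driven by rough signals. *Rev. Mat. Iberoam.* **14** 215–310.

[17] Nutz, M. (2012). Pathwise construction of stochastic integrals. *Electron. Commun. Probab.* **17**, no. 24.

[18] O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge Univ. Press.

[19] Perkowski, N. and Prömel, D.J. (2016). Pathwise stochastic integrals for model free finance. *Bernoulli* **22** 2486–2520.

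[20] Protter, P.E. (2005). *Stochastic Integration and Differential Equations*, 2nd ed. Springer.

[21] Purves, R.A. and Sudderth, W.D. (1976). Some finitely additive probability. *Ann. Probab.* **4** 259–276.

[22] Revuz, D. and Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer.

[23] Russo, F. and Vallois, P. (1993). Forward, backward and symmetric stochastic integration. *Probab. Theory Related Fields* **97** 403–421.

[24] Vovk, V. (2012). Continuous-time trading and the emergence of probability. *Finance Stoch.* **16** 561–609.

[25] Vovk, V. (2015). Purely pathwise probability-free Itô integral. arXiv:1512.01698.

[26] Young, L.C. (1936). An inequality of the Hölder type, connected with Stieltjes integration. *Acta Math.* **67** 251–282.
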